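\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title[Inverse scattering: an elementary proof]{An Elementary Approach to Inverse Scattering on Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Joshi and S\'a Barreto that the scattering matrix of an asymptotically hyperbolic manifold is a pseudo-differential operator whose symbol at one energy determines the Taylor series of the metric, or of a potential, at the boundary. No part of the Mazzeo--Melrose theory is used. The scattering matrix is constructed from Hardy's inequality, and is expanded by iterating a single identity for Bessel functions of the boundary Laplacian. The constants in the theorem are obtained in closed form, and the exceptional energies are shown to lie in one explicit discrete set.
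\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a self-contained proof of the main theorem of Joshi and S\'a Barreto \cite[Theorem 1.2]{JS}. That theorem computes the principal symbol of the difference of two scattering matrices whose metrics and potentials agree to finite order at the boundary. We also prove the results on which it rests, namely that the scattering matrix exists and is pseudo-differential, and the inverse results which follow from it. The energy is complex, and the metric need not be even.

Let $X$ be a smooth compact manifold of dimension $n+1\geq2$ with boundary $M$. We consider metrics on its interior which, on a collar $[0,\epsilon]_x\times M$, take the form
\begin{equation}\label{metric}
g=\frac{dx^2+h(x)}{x^2},
\end{equation}
where $h(x)$ is a smooth family of metrics on $M$. Every asymptotically hyperbolic metric can be so written \cite[Lemma 5.2]{GL}, and, as in \cite{JS}, the theorems are stated in a fixed collar of this kind. A short range potential is a real $V\in C^\infty(X)$ with $V|_M=0$. Laplacians are non-negative, and throughout
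\[
h_0=h(0),\qquad \nu=\zeta-\tfrac n2,\qquad \Omega=\C\setminus\tfrac12\Z .
\]

We show in section \ref{s:exist} that there is a set $\cR\subset\Omega$, with no accumulation point in $\Omega$, such that for $\nu\in\Omega\setminus\cR$ and $f\in C^\infty(M)$ the problem
\begin{equation}\label{problem}
\begin{gathered}
(\Delta_g+V+\zeta(\zeta-n))u=0,\\
u=x^{n-\zeta}u_-+x^{\zeta}u_+,\qquad u_\pm\in C^\infty(X),\qquad u_-|_M=f,
\end{gathered}
\end{equation}
has exactly one solution. The scattering matrix is $S(\zeta)f=u_+|_M$, and it is holomorphic in $\zeta$. We also say that $S$ is \emph{defined} at any other point having a neighbourhood to which all the functions $\langle S(\zeta)f,f'\rangle$, $f,f'\in C^\infty(M)$, extend holomorphically. This includes the energies which are reached in \cite{JS} by meromorphic continuation.

Let $|\xi|$ be the length of a covector with respect to $h_0$, and let $\Psi^a$ be the space of pseudo-differential operators on $M$ of order $a$. In section \ref{s:symbol} we prove

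\begin{thm}\label{thm1}
Let $g$ be of the form \eqref{metric} and let $V$ be short range. Wherever it is defined, $S(\zeta)$ is a classical pseudo-differential operator of complex order $2\nu=2\zeta-n$, with principal symbol
\[
c(\nu)|\xi|^{2\nu},\qquad c(\nu)=2^{-2\nu}\frac{\Gamma(-\nu)}{\Gamma(\nu)} .
\]
\end{thm}

\begin{thm}\label{thm2}
Let $g_1,g_2$ be of the form \eqref{metric} in the same collar, let $V_1,V_2$ be short range, and let $S_1,S_2$ be the scattering matrices. Suppose that, for some $k\geq1$,
\[
h_1-h_2=x^kL+O(x^{k+1}),\qquad V_1-V_2=x^kW+O(x^{k+1})
\]
near $p\in M$, with $L$ and $W$ independent of $x$. Put $H=h_0^{-1}Lh_0^{-1}$ and $T=\operatorname{tr}(h_0^{-1}L)$. Wherever both scattering matrices are defined, $S_1(\zeta)-S_2(\zeta)\in\Psi^{2\Re\zeta-n-k}$ near $p$, and its principal symbol there is
\begin{equation}\label{symbol}
b_{k+2}(\nu)\sum_{i,j}H_{ij}\xi_i\xi_j\,|\xi|^{2\nu-k-2}
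-b_k(\nu)\Big(W-\frac14k(n-k)T\Big)|\xi|^{2\nu-k},
\end{equation}
where
\begin{equation}\label{bm}
b_m(\nu)=2^{m-2-2\nu}\,
\frac{\Gamma(\frac m2)^2\,\Gamma(\frac m2+\nu)\,\Gamma(\frac m2-\nu)}
{\Gamma(m)\,\Gamma(\nu)\,\Gamma(\nu+1)} .
\end{equation}
If such an energy is a pole of $b_k$ or $b_{k+2}$, then \eqref{symbol} is to be read as its limit.
\end{thm}

Thus the constants called $A_1$ and $A_2$ in \cite{JS} are $b_{k+2}$ and $-b_k$. They are given there by integrals, which we evaluate in Remark \ref{compare}. The two answers agree, except that the overall sign printed in the arXiv version of \cite{JS} is the one belonging to $S_2-S_1$.

The closed form makes the inverse results explicit. In both corollaries $g_i,V_i,S_i$ are as in the first sentence of Theorem \ref{thm2}, $h_1(0)=h_2(0)$ near $p$, and both scattering matrices are defined at $\zeta$. Let
\[
Q=\tfrac12\Z\ \cup\ \{\zeta\in\C:\ 4\zeta(n-\zeta)=(n-1)j(j-n)\text{ for some integer }j\geq1\}.
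\]
This is a discrete subset of $\C$ which depends only on $n$.

\begin{cor}\label{cor1}
Suppose that $V_1=V_2$ near $p$ and $\zeta\notin Q$. If $S_1(\zeta)-S_2(\zeta)\in\Psi^{2\Re\zeta-n-k}$ near $p$, $k\geq 1$, then $h_1-h_2=O(x^k)$ near $p$.
\end{cor}

\begin{cor}\label{cor2}
Suppose that $g_1=g_2$ near $p$ and $2\zeta\notin\Z$. If $S_1(\zeta)-S_2(\zeta)\in\Psi^{2\Re\zeta-n-k}$ near $p$, $k\geq 1$, then $V_1-V_2=O(x^k)$ near $p$.
\end{cor}

As $Q$ does not depend on $k$, the whole Taylor series is recovered off a discrete set, where \cite{JS} excludes a countable one. When $\Re\zeta\neq n/2$, the assumption $h_1(0)=h_2(0)$ follows from the others by Theorem \ref{thm1}.

The proof has two steps. First, the substitution $u=x^{\zeta-1}v$ turns the problem into an ordinary Dirichlet problem, with one extra term which Hardy's inequality controls. This constructs $S(\zeta)$. Second, with $\Lambda=(\Delta_{h_0}+1)^{1/2}$, we approximate the Poisson operator by finite sums of terms
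\[
D\,\phi(x\Lambda)\Lambda^{\nu-m},
\]
where $D$ is a \emph{differential} operator on $M$ and $\phi$ is a function of one variable. Because $D$ stands on the left, nothing ever has to be commuted past $\phi(x\Lambda)$. The Laplacian therefore acts on such a term by an exact formula, and each correction is found by solving Bessel's equation once. It follows that $S(\zeta)$ is an asymptotic sum of terms $D\Lambda^{2\nu-m}$, and Theorem \ref{thm2} is one step of the iteration. Apart from standard facts about Sobolev spaces, Fredholm and pseudo-differential operators, and Bessel functions, we quote only Seeley's theorem on complex powers on a closed manifold.

The proof in \cite{JS} starts from the resolvent of Mazzeo and Melrose \cite{MM}, see also Guillarmou \cite{Gu}, which is built in a calculus on a blown-up double space. It then needs a push-forward theorem and the asymptotics of a convolution of two Green's functions on hyperbolic space. Marazzi \cite{Ma} extends that method to conformally compact metrics. Graham and Zworski \cite[\S3]{GZ} gave a direct construction of $S(\zeta)$ and outlined another way to study its structure, again starting from \cite{MM}. We use their formal power series argument in Proposition \ref{bvp}. Poisson operators modelled on Bessel operators are treated in great generality by Mazzeo and Vertman \cite{MV} and by Usula \cite{Us}. Closest to our second step is the work of Enciso, Uhlmann and Wrochna \cite{EUW}. They prove a Lorentzian analogue, for $\nu>0$ and metrics even modulo $O(x^3)$, by perturbing the product case with Hankel multipliers and finite part integrals. For the recovery of boundary values in a related weighted problem, see Cheng and R\"uland \cite{CR}.

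Several ideas used below are borrowed. Conjugating by a power of $x$ and continuing in $\zeta$ by raising the Sobolev order is the idea behind Vasy's method for even metrics \cite{Va,Zw}, which extends the operator across the boundary. We stay on $X$, where the conjugated operator is of the degenerate elliptic type studied by Bolley and Camus \cite{BC}; compare Gannot \cite{Ga}. The leading term $K_\nu(x\Lambda)$ is the familiar solution of the product case, see \cite[\S6]{JS} and \cite{ST}. Our profiles $\phi$ are weighted versions of the symbol kernels of Boutet de Monvel \cite{Bo}, and expansions with differential operators on the left go back at least to Agmon and Kannai \cite{AK}. Reading a Taylor series from a symbol is the method of Lee and Uhlmann \cite{LU}, and working with the difference of two scattering matrices is taken from \cite{JS}.

\section{A Model Form for the Operator}\label{s:model}

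In this section we write the operator as a Bessel operator plus two error terms, and we list the facts to be quoted.

On the collar let $\gamma=(\det h(x)/\det h_0)^{1/4}$. Extend $x$ and $\gamma$ smoothly to $X$, with $\gamma>0$ everywhere and $x>\epsilon$ off the collar. Fix $\chi\in C_c^\infty([0,\epsilon))$ equal to $1$ near $0$, and regard $\chi(x)$ as a function on $X$. Put
\[
P=x^{-n/2}\gamma\,\big(\Delta_g+V+\zeta(\zeta-n)\big)\,\gamma^{-1}x^{n/2}.
\]
Since $\gamma|_M=1$, the scattering matrix is the map $u_-|_M\mapsto u_+|_M$ for solutions $u=x^{-\nu}u_-+x^\nu u_+$ of $Pu=0$.

On the collar $\Delta_g=-\rho^{-2}x\p_x\,\rho^2\,x\p_x+x^2\Delta_{h(x)}$ with $\rho=x^{-n/2}\gamma$. Conjugation by $\rho$ turns the first term into $-(x\p_x)^2$ plus the function $\rho^{-1}(x\p_x)^2\rho$. Hence
\begin{equation}\label{P1}
P=-(x\p_x)^2+\nu^2+x^2\gamma\Delta_{h(x)}\gamma^{-1}+q,\qquad
q=V+\frac{x\p_x(x\p_x-n)\gamma}{\gamma}.
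\end{equation}
By a \emph{tangential operator} we mean a family $D(x)$ of differential operators on $M$, smooth in $x\in[0,\epsilon]$ and independent of $\nu$. Let $\Lambda=(\Delta_{h_0}+1)^{1/2}$. The function $q$ vanishes at $x=0$, so
\begin{equation}\label{P2}
P=P_0+x^3Z+xr,\qquad P_0=-(x\p_x)^2+\nu^2+x^2\Lambda^2,
\end{equation}
where $Z=(\gamma\Delta_{h(x)}\gamma^{-1}-\Delta_{h_0})/x$ is tangential of order two and $r=q/x-x$ is a smooth function.

We use Seeley's theorem \cite{Se} in the following form. For $z\in\C$, $\Lambda^z$ is a classical pseudo-differential operator of order $z$ with principal symbol $|\xi|^z$. The homogeneous terms of its symbol are entire in $z$, and over an open set they depend only on $h_0$ in that set.

On an eigenspace $\Lambda=\lambda$, and in the variable $t=x\lambda$, the operator $P_0$ becomes
\[
B=-(t\p_t)^2+\nu^2+t^2 .
\]
For $\nu\in\Omega$ the equation $B\phi=0$ has the solutions
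\begin{equation}\label{bessel}
i_\pm=2^{\pm\nu}\Gamma(1\pm\nu)I_{\pm\nu}(t),\qquad
\kappa=\frac{2^{1-\nu}}{\Gamma(\nu)}K_\nu(t)=i_-+c(\nu)\,i_+ .
\end{equation}
The functions $t^{\mp\nu}i_\pm$ are entire in $t$ and equal to $1$ at $t=0$, and $t(\kappa i_+'-\kappa'i_+)=2\nu$. As $t\to\infty$ the function $i_+$ grows exponentially, with $i_+,i_+'=O(e^t)$, while $\kappa,\kappa'=O(e^{-t})$. These bounds are locally uniform in $\nu$. Finally, by \cite[6.576.4]{GR},
\begin{equation}\label{mellin}
\int_0^\infty t^{m-1}K_\nu(t)^2\,dt=
\frac{2^{m-3}}{\Gamma(m)}\Gamma(\tfrac m2)^2\,\Gamma(\tfrac m2+\nu)\,\Gamma(\tfrac m2-\nu),
\qquad m>2|\Re\nu| .
\end{equation}

\section{Constructing the Scattering Matrix}\label{s:exist}

In this section we solve \eqref{problem}. We write $\|\cdot\|_s$ for the usual $H^s$ norm on $\R_+$, $M$ or $X$, and $\|\cdot\|=\|\cdot\|_0$. For integers $s\geq1$, $\cH^s$ denotes the functions in $H^s$ whose boundary value is zero.

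If $v\in\cH^{j+1}(\R_+)$, then $v(t)/t=\int_0^1v'(\tau t)\,d\tau$. Differentiating $j$ times and using Minkowski's inequality gives Hardy's inequality,
\begin{equation}\label{hardy}
\|(v/t)^{(j)}\|\leq\frac{1}{j+\frac12}\,\|v^{(j+1)}\| .
\end{equation}
In particular division by $x$ is bounded from $\cH^{s+1}(X)$ to $H^s(X)$. It will be important that the constant in \eqref{hardy} tends to zero as $j\to\infty$.

Let $\cL_\nu=x^{-\nu-1}Px^{\nu-1}$. This operator has the same principal part as the Laplacian of the smooth metric $x^2g$, and by \eqref{P2}, on the collar,
\begin{equation}\label{Lnu}
\cL_\nu v=-\p_x^2v+\Lambda^2v+(1-2\nu)\,\p_x(v/x)+xZv+r\,v/x .
\end{equation}
So $\cL_\nu:\cH^{s+2}(X)\to H^s(X)$ is an entire family of bounded operators. For integers $s\geq0$ put
\[
\Omega_s=\{\nu\in\Omega:\ |1-2\nu|<s+1\}.
\]
We begin with the model on the half line,
\[
\ell v=t^{-\nu-1}B(t^{\nu-1}v)=-v''+v+(1-2\nu)(v/t)' .
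\]

\begin{lemma}\label{halfline}
If $\nu\in\Omega_s$, then $\|v\|_{s+2}\leq C\|\ell v\|_s$ for all $v\in\cH^{s+2}(\R_+)$.
\end{lemma}

\begin{proof}
Differentiating $\ell v$ $s$ times and using \eqref{hardy}, we get
\[
\Big(1-\frac{|1-2\nu|}{s+\frac32}\Big)\|v^{(s+2)}\|\leq\|\ell v\|_s+\|v^{(s)}\| .
\]
By interpolation, $\|v\|_{s+2}\leq C(\|\ell v\|_s+\|v\|)$. Integration by parts gives $\|v\|_1^2=\langle\ell v,v\rangle+(1-2\nu)\langle v/t,v'\rangle$, so $\|v\|\leq\|\ell v\|+|1-2\nu|\,\|v/t\|$. Hence
\begin{equation}\label{peetre}
\|v\|_{s+2}\leq C\big(\|\ell v\|_s+\|v/t\|\big).
\end{equation}
The map $v\mapsto v/t$ is compact from $\cH^{s+2}$ to $L^2$, since it is bounded into $H^1$ and $\|v/t\|_{L^2(R,\infty)}\leq\|v\|/R$.

If the lemma were false there would be $v_j$ with $\|v_j\|_{s+2}=1$ and $\|\ell v_j\|_s\to0$. By \eqref{peetre} and compactness, a subsequence would converge in $\cH^{s+2}$ to some $v\neq0$ with $\ell v=0$. Then $t^{\nu-1}v$ is annihilated by $B$ and is polynomially bounded at infinity, so $v$ is a non-zero multiple of $t^{1-\nu}\kappa$. Now $v\in C^{s+1}([0,\infty))$, so by \eqref{bessel} the function $t^{1-2\nu}$ is $C^{s+1}$ up to $t=0$. This is false, since $1-2\nu$ is not an integer and has real part less than $s+1$.
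\end{proof}

\begin{prop}\label{invert}
There are an integer $s_0$ and a set $\cR\subset\Omega$, with no accumulation point in $\Omega$, such that $\cL_\nu:\cH^{s+2}(X)\to H^s(X)$ is invertible for all $s\geq s_0$ and $\nu\in\Omega_s\setminus\cR$. In particular $\cL_\nu:xC^\infty(X)\to C^\infty(X)$ is bijective for $\nu\in\Omega\setminus\cR$.
\end{prop}

\begin{proof}
Let $\nu\in\Omega_s$ and $\ell_\lambda v=-v''+\lambda^2v+(1-2\nu)(v/x)'$. Applied to $v(t/\lambda)$, Lemma \ref{halfline} says that
\[
\sum_{i\leq s+2}\lambda^{2(s+2-i)}\|v^{(i)}\|^2\leq
C\sum_{i\leq s}\lambda^{2(s-i)}\|(\ell_\lambda v)^{(i)}\|^2,
\]
with $C$ independent of $\lambda$. Expanding in eigenfunctions of $\Lambda$, we find that on $\R_+\times M$ the $H^s$ norm of the sum of the first three terms of \eqref{Lnu} controls $\|v\|_{s+2}$. If $v$ is supported in $x\leq\delta$, the $H^s$ norm of the last two terms is at most $C\delta\|v\|_{s+2}+C\|v\|_{s+1}$, and the first part of this is absorbed when $\delta$ is small. A cutoff and the interior elliptic estimate now give
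\[
\|v\|_{s+2}\leq C\big(\|\cL_\nu v\|_s+\|v\|_{s+1}\big),\qquad v\in\cH^{s+2}(X).
\]
So $\cL_\nu$ has closed range and finite dimensional kernel.

The index of such operators is locally constant \cite[Theorem IV.5.17]{Ka}, and $\Omega_s\cup\{\frac12\}$ is connected. At $\nu=\frac12$ the third term of \eqref{Lnu} is absent, so $\cL_{1/2}$ is a compact perturbation of the Dirichlet Laplacian of $x^2g$. Hence $\cL_\nu$ is Fredholm of index zero for all $\nu\in\Omega_s$.

Choose $\nu_0\in\Omega$ positive and so large that $V+\zeta(\zeta-n)>0$ at $\zeta=\nu_0+\frac n2$. Choose $s_0$ with $\nu_0\in\Omega_{s_0}$ and $H^{s_0+1}(X)\subset C^2(X)$, and let $s\geq s_0$. If $\cL_{\nu_0}v=0$, then $u=x^\zeta\gamma^{-1}(v/x)$ solves the equation in \eqref{problem}. Green's formula gives
\[
\int_{x>\delta}\big(|du|_g^2+(V+\zeta(\zeta-n))|u|^2\big)\,dg=O(\delta^{2\nu_0}),
\]
so $v=0$. Thus $\cL_{\nu_0}$ is invertible, and by the analytic Fredholm theorem $\cL_\nu$ is invertible off a set with no accumulation point in $\Omega_s$.

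For $\nu\in\Omega_s$, invertibility is unaffected by increasing $s$. Indeed injectivity passes from a smaller $s$ to a larger one, density of the range passes from a larger $s$ to a smaller one, and the index is zero. So the exceptional sets fit together to form $\cR$.
\end{proof}

The next proposition, with $F_\pm=0$, constructs $S(\zeta)$. Its estimate is the only global information needed in the rest of the paper.

\begin{prop}\label{bvp}
Let $\nu\in\Omega\setminus\cR$, $f\in C^\infty(M)$ and $F_\pm\in C^\infty(X)$. There is exactly one $u=x^{-\nu}u_-+x^\nu u_+$, with $u_\pm\in C^\infty(X)$, such that
\[
Pu=x^{1-\nu}F_-+x^{1+\nu}F_+,\qquad u_-|_M=f .
\]
The function $u_+|_M$ is holomorphic in $\nu$. For every $s$ and every compact $K\subset\Omega\setminus\cR$ there are an integer $s'$ and a constant $C$ such that
\begin{equation}\label{cont}
\big\|u_+|_M\big\|_s\leq C\big(\|f\|_{s'}+\|F_-\|_{s'}+\|F_+\|_{s'}\big),\qquad\nu\in K .
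\end{equation}
\end{prop}

\begin{proof}
By \eqref{P2}, $P$ maps $x^{\pm\nu}C^\infty(X)$ to $x^{1\pm\nu}C^\infty(X)$. Since $2\nu\notin\Z$, the two series of powers of $x$ cannot cancel each other. So $u$ determines the Taylor series of $u_\pm$, and the equation requires $x^{1-\nu}F_--P(x^{-\nu}u_-)$ to vanish to infinite order at $M$. For $a\in C^\infty(M)$,
\[
P(x^{j-\nu}a)-j(2\nu-j)\,x^{j-\nu}a\in x^{j+1-\nu}C^\infty .
\]
So this requirement is met by exactly one Taylor series $u_-\sim\sum a_jx^j$ with $a_0=f$. Each $a_j$ is obtained from $f$ and finitely many Taylor coefficients of $F_-$ by differential operators holomorphic in $\nu\in\Omega$.

Choose $u_-$ with this Taylor series, by Borel's lemma. What remains is an equation for $\cL_\nu(xu_+)$ with a smooth right hand side, and Proposition \ref{invert} solves it. The difference of two solutions lies in $x^\nu C^\infty(X)$, so it vanishes by the same proposition.

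For the last two statements we may take $s\geq s_0$ so large that $K\subset\Omega_s$. Fix an integer $J>s+2+2\max_K|\nu|$ and let $w=\chi\sum_{j\leq J}a_jx^j$. Then
\[
x^{1-\nu}F_--P(x^{-\nu}w)=x^{J+1-\nu}\widetilde F,
\]
where $\widetilde F\in C^\infty(X)$ is a continuous linear function of $(f,F_-)$, holomorphic in $\nu$. The function $v=x^{1-\nu}(u-x^{-\nu}w)=xu_++x^{1-2\nu}(u_--w)$ lies in $\cH^{s+2}(X)$, and $\cL_\nu v=F_++x^{J-2\nu}\widetilde F$. Therefore
\[
u_+|_M=\p_xv|_M=\p_x\cL_\nu^{-1}\big(F_++x^{J-2\nu}\widetilde F\big)\big|_M ,
\]
which is holomorphic in $\nu$ and satisfies \eqref{cont}.
\end{proof}

\section{The Poisson Operator and Bessel's Equation}\label{s:poisson}

In this section we approximate the Poisson operator $f\mapsto u$ and read off an expansion of $S(\zeta)$.

Let $\cA$ be the space of functions
\[
\phi=t^{-\nu}\phi_-(t)+t^\nu\phi_+(t),
\]
where $\phi_\pm$ are Schwartz functions on $[0,\infty)$ depending holomorphically on $\nu\in\Omega$. The values $\phi_\pm(0)$ are determined by $\phi$. Using a cutoff, membership of $\cA$ can be checked separately near $0$ and near $\infty$. By \eqref{bessel}, $\kappa\in\cA$, with $\kappa_-(0)=1$ and $\kappa_+(0)=c(\nu)$.

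Integrals from $0$ will be finite parts. That is, for smooth $w$ and $a\neq-1,-2,\dots$, we define $\int_0^t\tau^aw(\tau)\,d\tau$ by splitting off a Taylor polynomial of $w$ and using the rule $\int_0^t\tau^b\,d\tau=t^{b+1}/(b+1)$. The result is a primitive of $t^aw$. It is holomorphic in $a$, and it is $t^{a+1}$ times a smooth function, as one sees by putting $\tau=t\sigma$ in the remainder.

\begin{lemma}\label{ode}
For each $\psi\in t\cA$ there is $G\psi\in\cA$ such that
\[
BG\psi=\psi,\qquad (G\psi)_-(0)=0,\qquad
(G\psi)_+(0)=\frac1{2\nu}\int_0^\infty\kappa\psi\,\frac{dt}t .
\]
\end{lemma}

\begin{proof}
By variation of constants, a solution is given by
\[
2\nu\,G\psi=\kappa\int_0^ti_+\psi\,\frac{d\tau}\tau+i_+\int_t^\infty\kappa\psi\,\frac{d\tau}\tau .
\]
For $t\geq1$, this function and its first derivative are bounded by $Ce^{-t}+C\int_1^\infty e^{-|t-\tau|}|\psi(\tau)|\,d\tau$. So they decrease rapidly, and the equation gives the same for all higher derivatives. Substituting $\kappa=i_-+c(\nu)i_+$, we also have
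\[
2\nu\,G\psi=i_-\int_0^ti_+\psi\,\frac{d\tau}\tau-i_+\int_0^ti_-\psi\,\frac{d\tau}\tau
+i_+\int_0^\infty\kappa\psi\,\frac{d\tau}\tau .
\]
Only the exponents $a=0,\pm2\nu$ occur in these integrals. The first two terms lie in $t^{1-\nu}C^\infty+t^{1+\nu}C^\infty$, and the third gives the stated values of $(G\psi)_\pm(0)$. Every term is holomorphic in $\nu$, with locally uniform bounds.
\end{proof}

For $\phi\in\cA$ and integers $m\geq0$, use the spectral theorem to define
\begin{equation}\label{split}
\phi^{[m]}=\phi(x\Lambda)\Lambda^{\nu-m}
=x^{-\nu}\phi_-(x\Lambda)\Lambda^{-m}+x^\nu\phi_+(x\Lambda)\Lambda^{2\nu-m}.
\end{equation}
This operator takes functions on $M$ to functions on the collar. If $a$ is Schwartz, then $\p_x^i\,a(x\Lambda)=a^{(i)}(x\Lambda)\Lambda^i$. So $a(x\Lambda)$ is bounded from $H^s(M)$ to $H^s([0,\epsilon]\times M)$ for every integer $s\geq0$, and it is smoothing where $x$ is bounded away from zero. On eigenfunctions of $\Lambda$ one sees at once that
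\begin{equation}\label{rules}
x\,\phi^{[m]}=(t\phi)^{[m+1]},\qquad P_0\,\phi^{[m]}=(B\phi)^{[m]} .
\end{equation}

Let $\cE_j$ be the set of finite sums of terms
\[
D\psi^{[m]},\qquad \psi\in t\cA,\quad D\text{ tangential of order at most }m-j .
\]
These will be our errors. The following identity removes them one order at a time.

\begin{lemma}\label{step}
Let $D\psi^{[m]}$ be such a term of $\cE_j$. Write $D=D_0+xD_1$ with $D_0=D(0)$, and let $\phi=G\psi$. Then
\begin{equation}\label{identity}
\begin{split}
D\psi^{[m]}-P\,D_0\phi^{[m]}={}&D_1(t\psi)^{[m+1]}-[\Lambda^2,D_0]\,(t^2\phi)^{[m+2]}\\
&-ZD_0\,(t^3\phi)^{[m+3]}-rD_0\,(t\phi)^{[m+1]},
\end{split}
\end{equation}
and this belongs to $\cE_{j+1}$.
\end{lemma}

\begin{proof}
By \eqref{P2}, $PD_0=D_0P_0+x^2[\Lambda^2,D_0]+x^3ZD_0+xrD_0$. Now \eqref{identity} follows from \eqref{rules} and $B\phi=\psi$. Note that $\Lambda^2$ is a differential operator. If $D$ has order $d$, the four tangential operators on the right have orders at most $d$, $d+1$, $d+2$ and $d$, while $m$ has increased by $1$, $2$, $3$ and $1$.
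\end{proof}

By an \emph{$N$-parametrix} for $P$ we mean a finite sum
\[
U=\kappa^{[0]}+\sum D\phi^{[m]}\qquad\text{with}\qquad PU\in\cE_{N+1},
\]
in which each $\phi\in\cA$ has $\phi_-(0)=0$, and each $D$ is tangential, independent of $x$ and of order at most $m-1$. By \eqref{split}, the leading coefficient of $x^{-\nu}$ in $Uf$ is $f$, and that of $x^\nu$ is $\Sigma(U)f$, where
\begin{equation}\label{Sigma}
\Sigma(U)=c(\nu)\Lambda^{2\nu}+\sum\phi_+(0)\,D\Lambda^{2\nu-m}.
\end{equation}

Since $P\kappa^{[0]}=Z(t^3\kappa)^{[3]}+r(t\kappa)^{[1]}\in\cE_1$, the operator $U_0=\kappa^{[0]}$ is a $0$-parametrix. If $U_N$ is any $N$-parametrix and $PU_N=\sum D\psi^{[m]}$, then by Lemma \ref{step}
\begin{equation}\label{iterate}
U_{N+1}=U_N-\sum D(0)\,(G\psi)^{[m]}
\end{equation}
is an $(N+1)$-parametrix. By Seeley's theorem, $\Sigma(U_{N+1})-\Sigma(U_N)$ is a classical pseudo-differential operator of order $2\nu-N-1$.

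\begin{prop}\label{expansion}
Let $\nu\in\Omega\setminus\cR$. Then $S(\zeta)$ is a classical pseudo-differential operator of order $2\nu$, and for every $N$-parametrix $U_N$,
\[
S(\zeta)-\Sigma(U_N)\in\Psi^{2\Re\nu-N-1}.
\]
The homogeneous terms of the symbol of $S(\zeta)$ over an open set $O\subset M$ depend only on $h$ and $V$ near $O$.
\end{prop}

\begin{proof}
Continue $U_N$ by \eqref{iterate} to a sequence $U_j$, $j\geq N$. Given $s$ and a compact $K\subset\Omega\setminus\cR$, we claim that for all large $j$
\begin{equation}\label{remainder}
\big\|\big(S(\zeta)-\Sigma(U_j)\big)f\big\|_s\leq C_j\|f\|_{-s},\qquad f\in C^\infty(M),\ \nu\in K .
\end{equation}
Let $u$ be the solution of $Pu=0$ with $u_-|_M=f$. The two leading coefficients of $u-\chi U_jf$ are $0$ and $(S(\zeta)-\Sigma(U_j))f$, and
\[
P(u-\chi U_jf)=-\chi PU_jf-[P,\chi]U_jf .
\]
We apply \eqref{cont}. The commutator is supported away from $M$, where $U_j$ is smoothing, so its contribution satisfies \eqref{remainder}. Each term of $PU_j$ has the form $D(t\phi)^{[m]}=xD\phi^{[m-1]}$, with $\phi\in\cA$ and $D$ of order at most $m-j-1$. By \eqref{split} it contributes
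\[
F_\pm=-\chi D\phi_\pm(x\Lambda)\Lambda^{\nu\pm\nu+1-m}f,\qquad
\|F_\pm\|_{s'}\leq C_j\|f\|_{s'+2\max_K|\nu|-j}.
\]
As $s'$ does not depend on $j$, this proves \eqref{remainder}.

Let $\widetilde S$ be an asymptotic sum of $\Sigma(U_N)+\sum_{j\geq N}(\Sigma(U_{j+1})-\Sigma(U_j))$. By \eqref{remainder}, $S(\zeta)-\widetilde S$ maps $H^{-s}$ to $H^s$ for every $s$, so it is smoothing. This proves the first two statements.

For the last one, start from $U_0$ and write each error as in \eqref{identity}. The functions $\phi$ and the integers $m$ which arise are then the same for all $g$ and $V$, and the operators $D$ are built from $\Lambda^2$, $Z$ and $r$ by local operations. The statement follows from \eqref{Sigma} and Seeley's theorem.
\end{proof}

It remains to treat the energies at which $S$ is defined by continuation.

\begin{lemma}\label{removable}
Wherever it is defined, $S(\zeta)$ is a classical pseudo-differential operator of order $2\nu$, and the homogeneous terms of its symbol are holomorphic in $\zeta$.
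\end{lemma}

\begin{proof}
The set $\frac12\Z\cup\cR$ is countable. So about the given value of $\nu$ there is a circle $K\subset\Omega\setminus\cR$ on and inside which $S$ is holomorphic. By Cauchy's formula and \eqref{cont}, $S(\zeta)$ is continuous on $C^\infty(M)$ for $\nu$ inside $K$. Moreover
\[
S(\zeta)\Lambda^{-2\nu}=\frac1{2\pi i}\oint_K S(\mu+\tfrac n2)\Lambda^{-2\mu}\,\frac{d\mu}{\mu-\nu},
\]
as one checks on eigenfunctions of $\Lambda$. By \eqref{Sigma} and \eqref{remainder}, $S(\mu+\frac n2)\Lambda^{-2\mu}$ has an asymptotic expansion, uniform on $K$, in terms $a(\mu)D\Lambda^{-m}$ in which only the scalar $a$ depends on $\mu$. So the left hand side has the same expansion, with each $a$ replaced by its Cauchy integral, which is holomorphic inside $K$. Now compose with $\Lambda^{2\nu}$.
\end{proof}

\section{The Principal Symbols}\label{s:symbol}

We can now prove the results stated in the introduction. By Lemma \ref{removable} and continuity, it is enough to verify the statements about symbols for $\nu$ outside a countable set. So we assume that $\nu\in\Omega\setminus\cR$ for each of the operators which occur in the next two proofs.

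\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Proposition \ref{expansion} to $U_0$, for which $\Sigma(U_0)=c(\nu)\Lambda^{2\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\theta\in C^\infty(X)$, $0\leq\theta\leq1$, equal to $1$ near $p$ and supported where the hypotheses hold. Replace $g_1$ and $V_1$ by $\theta g_1+(1-\theta)g_2$ and $\theta V_1+(1-\theta)V_2$. By Proposition \ref{expansion} this does not change the symbol of $S_1(\zeta)$ near $p$. So we may suppose that the hypotheses hold along all of $M$, and then $\Lambda$ is the same for both metrics.

We have
\[
h_1^{-1}-h_2^{-1}=-x^kH+O(x^{k+1}),\qquad\gamma_1-\gamma_2=\tfrac14x^kT+O(x^{k+1}).
\]
Hence, by \eqref{P1},
\[
P_1-P_2=x^{k+2}Y+x^kw,
\]
where $Y$ is tangential of order two, $w$ is a smooth function, and
\begin{equation}\label{Yw}
\sigma_2(Y(0))=-\sum_{i,j}H_{ij}\xi_i\xi_j,\qquad w(0)=W-\tfrac14k(n-k)T .
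\end{equation}

Let $U$ be a $k$-parametrix for $P_2$. Apart from $\kappa^{[0]}$, its terms are of the form $D\phi^{[m]}$ with $D$ of order at most $m-1$, and by \eqref{rules} the operator $P_1-P_2$ sends these into $\cE_{k+1}$. Therefore
\[
P_1U=Y(t^{k+2}\kappa)^{[k+2]}+w\,(t^k\kappa)^{[k]}\quad\text{modulo }\cE_{k+1}.
\]
The two terms displayed lie in $\cE_k$. So, by Lemma \ref{step},
\[
U'=U-Y(0)\big(G(t^{k+2}\kappa)\big)^{[k+2]}-w(0)\big(G(t^k\kappa)\big)^{[k]}
\]
is a $k$-parametrix for $P_1$. By Lemma \ref{ode}, \eqref{bessel} and \eqref{mellin},
\[
\big(G(t^m\kappa)\big)_+(0)=\frac1{2\nu}\int_0^\infty t^{m-1}\kappa^2\,dt=b_m(\nu),\qquad m\geq1 .
\]
This holds first for $2|\Re\nu|<m$, and then on all of $\Omega$ by holomorphy. Proposition \ref{expansion} now shows that, modulo $\Psi^{2\Re\nu-k-1}$,
\[
S_1(\zeta)-S_2(\zeta)=\Sigma(U')-\Sigma(U)
=-b_{k+2}\,Y(0)\Lambda^{2\nu-k-2}-b_k\,w(0)\Lambda^{2\nu-k}.
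\]
Together with \eqref{Yw}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
Suppose that $h_1-h_2$ and $V_1-V_2$ are $O(x^j)$ near $p$, as they are for $j=1$, and that $j<k$. Then \eqref{symbol}, with $j$ in place of $k$, vanishes near $p$. We show that $L$ and $W$ vanish, and the corollaries follow by induction on $j$. For $\nu\in\Omega$, \eqref{bm} shows that $b_j$ is finite and non-zero, and that
\[
b_{j+2}=\frac{j(j^2-4\nu^2)}{4(j+1)}\,b_j .
\]

If $g_1=g_2$ near $p$, then $b_jW=0$, so $W=0$. If $V_1=V_2$ near $p$, then
\[
(j^2-4\nu^2)\sum_{a,b}H_{ab}\xi_a\xi_b+(j+1)(n-j)\,T\,|\xi|^2=0 .
\]
Since $j^2\neq4\nu^2$, the tensor $L$ is a multiple of $h_0$, that is, $L=\frac Tnh_0$. Substituting this, we find
\[
0=\big(j^2-4\nu^2+n(j+1)(n-j)\big)T=\big(4\zeta(n-\zeta)-(n-1)j(j-n)\big)T .
\]
As $\zeta\notin Q$, it follows that $T=0$ and so $L=0$.
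\end{proof}

\begin{remark}\label{compare}
We compare \eqref{bm} with the constants of \cite{JS}. For $l=1,2$ put $m=k+4-2l$. The expression given there for $A_l$ is
\begin{equation}\label{JSconst}
(-1)^l\,\pi^{n/2}\,2^{m-2\nu}\,\frac{\Gamma(\frac m2-\nu)}{\Gamma(\zeta-\frac m2)}\,
\frac{\beta^2}{M(\zeta)}\,T_l ,
\end{equation}
where
\begin{gather*}
\beta=\frac{\Gamma(\zeta)}{2\pi^{n/2}\Gamma(\nu+1)},\qquad
M(\zeta)=\beta\int_{\R^n}\frac{dz}{(1+|z|^2)^\zeta}=\frac1{2\nu},\\
T_l=\int_0^\infty\!\!\int_{\R^n}
\frac{t^{2\nu+m-1}\,dz\,dt}{(t^2+|z|^2)^\zeta\,(t^2+|z-e_1|^2)^\zeta}.
\end{gather*}
Take $\Re\zeta$ large and use
\[
(ab)^{-\zeta}=\frac{\Gamma(2\zeta)}{\Gamma(\zeta)^2}\int_0^1
\frac{(\tau(1-\tau))^{\zeta-1}}{(\tau a+(1-\tau)b)^{2\zeta}}\,d\tau .
\]
After a translation in $z$, the denominator in $T_l$ becomes $(t^2+|z|^2+\tau(1-\tau))^{2\zeta}$. All the integrals are then beta integrals, and
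\[
T_l=\frac{\pi^{n/2}\,\Gamma(\frac m2+\nu)\,\Gamma(\zeta-\frac m2)\,\Gamma(\frac m2)^2}
{2\,\Gamma(\zeta)^2\,\Gamma(m)} .
\]
So \eqref{JSconst} equals $(-1)^lb_m$. These are the coefficients for $S_2-S_1$, which is the difference treated in \cite[Lemma 5.1]{JS}.

The sign in \eqref{symbol} can be checked independently. If $h(x)=h_0$ and $V=ax^2$ on the collar, with $a>0$ constant, separation of variables gives $S(\zeta)=c(\nu)(\Delta_{h_0}+a)^\nu$ modulo smoothing operators. Comparing two values of $a$ shows that for $k=2$ the coefficient of $W$ is $\nu c(\nu)$, and this equals $-b_2(\nu)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} S. Agmon and Y. Kannai, \emph{On the asymptotic behavior of spectral functions and resolvent kernels of elliptic operators}, Israel J. Math. \textbf{5} (1967), 1--30.

\bibitem{BC} P. Bolley and J. Camus, \emph{Sur une classe d'op\'erateurs elliptiques et d\'eg\'en\'er\'es \`a plusieurs variables}, M\'em. Soc. Math. France \textbf{34} (1973), 55--140.

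\bibitem{Bo} L. Boutet de Monvel, \emph{Boundary problems for pseudo-differential operators}, Acta Math. \textbf{126} (1971), 11--51.

\bibitem{CR} X. Cheng and A. R\"uland, \emph{Boundary reconstruction for the anisotropic fractional Calder\'on problem}, arXiv:2502.12287.

\bibitem{EUW} A. Enciso, G. Uhlmann and M. Wrochna, \emph{The Dirichlet-to-Neumann map on asymptotically anti-de Sitter spaces and holography}, arXiv:2512.03587.

\bibitem{Ga} O. Gannot, \emph{Elliptic boundary value problems for Bessel operators, with applications to anti-de Sitter spacetimes}, arXiv:1507.02794.

\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{GL} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

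\bibitem{Gu} C. Guillarmou, \emph{Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds}, Duke Math. J. \textbf{129} (2005), 1--37.

\bibitem{JS} M. S. Joshi and A. S\'a Barreto, \emph{Inverse scattering on asymptotically hyperbolic manifolds}, Acta Math. \textbf{184} (2000), 41--86. Statements and formulas are quoted from arXiv:math/9811118.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LU} J. M. Lee and G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. \textbf{42} (1989), 1097--1112.

\bibitem{Ma} L. Marazzi, \emph{Inverse scattering on conformally compact manifolds}, arXiv:0803.1298.

\bibitem{MM} R. Mazzeo and R. B. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. \textbf{75} (1987), 260--310.

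\bibitem{MV} R. Mazzeo and B. Vertman, \emph{Elliptic theory of differential edge operators, II: boundary value problems}, arXiv:1307.2266.

\bibitem{Se} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10}, Amer. Math. Soc., 1967, 288--307.

\bibitem{ST} P. R. Stinga and J. L. Torrea, \emph{Extension problem and Harnack's inequality for some fractional operators}, Comm. Partial Differential Equations \textbf{35} (2010), 2092--2122.

\bibitem{Us} M. Usula, \emph{Boundary value problems for 0-elliptic operators}, arXiv:2412.06084.

\bibitem{Va} A. Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces (with an appendix by S. Dyatlov)}, Invent. Math. \textbf{194} (2013), 381--513.

\bibitem{Zw} M. Zworski, \emph{Resonances for asymptotically hyperbolic manifolds: Vasy's method revisited}, arXiv:1511.03352.

\end{thebibliography}

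\end{document}
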